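\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rap}{RapDec}

\begin{document}
\title[Homogeneous phase functions: a short proof]{A short proof of the sharp $L^p$-estimates for oscillatory integral operators with homogeneous phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schippa proved the sharp range of $L^p$-$L^p$-estimates for oscillatory integral operators whose phase is $1$-homogeneous and satisfies a convexity condition. We give a short proof of this theorem in all dimensions. Polynomial partitioning is applied only to finite sets of lattice points. There is no induction over algebraic varieties and no transverse equidistribution estimate. Beyond textbook material, we quote only the polynomial partitioning theorem and decoupling for the circular cone.
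\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 3$ and $A^{n-1}=\{\omega\in\R^{n-1}: 1/2\le|\omega|<2\}$. The model for the operators in this note is the extension operator of the cone,
\[
\mathcal{E}f(x)=\int_{A^{n-1}}e^{i(x'\cdot\omega+x_n|\omega|)}f(\omega)\,d\omega,\qquad x=(x',x_n)\in\R^{n-1}\times\R.
\]
Its variable coefficient relatives are
\begin{equation}\label{eq:T}
T^\lambda f(x)=\int e^{i\phi^\lambda(x;\omega)}a(x/\lambda;\omega)f(\omega)\,d\omega,\qquad \phi^\lambda(x;\omega)=\lambda\phi(x/\lambda;\omega),\quad\lambda\ge1.
\end{equation}
Here $a$ is smooth with compact support in $\R^n\times A^{n-1}$, and $\phi$ is real-valued, smooth for $\omega\ne0$, and $1$-homogeneous in $\omega$. Let $G(x;\omega)$ be the unit vector in the direction of $\bigwedge_{j=1}^{n-1}\partial^2_{x\omega_j}\phi(x;\omega)$. On $\supp a$ we assume:
\begin{itemize}
\item[$C1)$] $\partial^2_{x\omega}\phi$ has rank $n-1$;
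\item[$C2^+)$] $\partial^2_{\omega\omega}\langle\partial_x\phi(x;\omega),G(x;\omega_0)\rangle|_{\omega=\omega_0}$ has $n-2$ non-zero eigenvalues, all of one sign.
\end{itemize}
Put
\[
p_3=4,\qquad p_n=2\cdot\frac{3n+1}{3n-3}\quad(n>3\text{ odd}),\qquad p_n=2\cdot\frac{3n}{3n-4}\quad(n>3\text{ even}).
\]
We give a new proof of the main theorem of \cite{Schippa}.

\begin{theorem}[Schippa]\label{thm:main}
Assume $C1)$ and $C2^+)$. For all $p\ge p_n$, $\varepsilon>0$ and $\lambda\ge1$,
\begin{equation}\label{eq:main}
\|T^\lambda f\|_{L^p(\R^n)}\lesssim_{\varepsilon,\phi,a}\lambda^\varepsilon\|f\|_{L^p}.
\end{equation}
\end{theorem}

For $\mathcal E$ the range $p>p_n$ is due to Barcel\'o \cite{Barcelo} when $n=3$, to Wolff \cite{Wolff} when $n=4$, and to Ou--Wang \cite{OuWang} when $n\ge5$. Lee \cite{Lee} reached it for variable coefficients when $n\le4$. Examples in \cite{Schippa} show that $p_n$ cannot be lowered for general phases.

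The proof in \cite{Schippa} adapts the method of Guth \cite{Guth18} and Guth--Hickman--Iliopoulou \cite{GHI}. That method runs an induction on the radius and on the dimension of an algebraic variety to which the wave packets are tangent. To close it, one compares wave packets at two scales, sorts them among translates of the variety, and proves a transverse equidistribution estimate. For cones this estimate can fail, which forces a further case distinction. Gao--Wu--Xi \cite{GWX} have since reproved the theorem of \cite{GHI} in odd dimensions by refined decoupling. Gan--He--Li--Wu \cite{GHLW} apply refined decoupling to homogeneous phases, but they study local smoothing and take the broad estimate of \cite{Schippa} as an input. We know of no earlier proof of Theorem \ref{thm:main} in all dimensions other than the original one.

\medskip

We keep the broad--narrow scheme of Bourgain--Guth \cite{BG,Guth18} and change the proof of the broad estimate. Write $\omega=(\omega',\omega_{n-1})=\omega_{n-1}(z,1)$ with $z\in\R^{n-2}$, and let
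\[
\Xi=\{\tfrac12\le\omega_{n-1}\le2,\ |z|\le1\},\qquad \Xi^+=\{\tfrac18\le\omega_{n-1}\le8,\ |z|\le3\}.
\]
Section \ref{ss:red} reduces matters to \emph{$c$-reduced data} $(\phi,b)$. Here the amplitude $b$ depends only on $x$, and $\phi$ is a perturbation of size $c$ of $x'\cdot\omega+x_n\omega_{n-1}|z|^2/2$. For this model phase, waves of frequency $\omega$ travel in the direction
\[
v_*(\omega)=(-z,\,|z|^2/2,\,1).
\]

Fix integers $2\le k\le n-1$ and $K\ge2$. For $z_\tau$ in a maximal $\frac1{4K}$-separated subset of $\{|z|\le1\}$, let $\tau$ be the sector $\{\frac14<\omega_{n-1}<4,\ |z-z_\tau|<\frac1{2K}\}$. Choose non-negative $a_\tau\in C_c^\infty(\tau)$ with $\sum_\tau a_\tau=1$ on $\Xi$, and set $f_\tau=a_\tau f$. For a linear subspace $V\subseteq\R^n$, write $\tau\in V$ if $\dist(v_*(\omega),V)\le K^{-2}$ for some $\omega\in\tau$. Let $u^*(x)=\sup_{|y-x|\le nK^2}|u(y)|$. For an integer $A\ge0$ the \emph{$k$-broad part} of $T^\lambda f$ is
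\[
\Br_Af(x)=\min_{V_1,\dots,V_A}\ \max_{\tau:\ \tau\notin V_j\text{ for all }j}(T^\lambda f_\tau)^*(x).
\]
The minimum is over subspaces of dimension $k-1$, and an empty maximum is $0$. Directly from the definition,
\begin{equation}\label{eq:triangle}
\Br_{A+A'}(f+g)\le\Br_Af+\Br_{A'}g.
\end{equation}

\begin{theorem}\label{thm:broad}
For every $\varepsilon>0$ there is $A=A(n,\varepsilon)$, and for every $K$ there is then $c>0$, with the following property. If $(\phi,b)$ is $c$-reduced and $\supp b\subseteq B(0,\lambda^{1/\varepsilon})$, then
\[
\|\Br_Af\|_{\ell^p(\Z^n)}\lesssim\lambda^\varepsilon\|f\|_2\qquad\text{for }p\ge\bar p=\frac{2(n+k)}{n+k-2}.
\]
\end{theorem}

In contrast with \cite[Theorem~1.2]{Schippa}, $c$ depends on $K$ and we do not track how the constant depends on $K$. This is enough for Theorem \ref{thm:main}, because $K$ will not grow with $\lambda$.

To describe the proof, set
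\begin{equation}\label{eq:alpha}
\alpha=\frac2{n+k},\qquad m=\Big\lfloor\frac{n+k}2\Big\rfloor,\qquad\text{so that}\quad m<n,\quad m\alpha\le1<(m+1)\alpha.
\end{equation}
Up to small losses, we show that $\sum_{x\in X}(\Br_Af(x))^2\lesssim(\#X)^\alpha\|f\|_2^2$ for sets $X\subseteq\Z^n$ of diameter $R$. Cover $X$ by cubes of side about $R^{1/2}$. There are three steps.
\begin{enumerate}
\item We partition the cubes using polynomials in only $m+1$ of the coordinates. This costs nothing, since $(m+1)\alpha>1$. At each cube, a wave packet is then either tangent to an $m$-plane attached to the cube, or close to one of its $O(1)$ exceptional times. The second case is passed to a smaller radius.
\item To each cube we attach a matrix, which measures how many cubes a packet with a given direction can visit. If there are $N$ cubes, the tangent packets that visit $\ell$ of them have their directions in a convex set of volume $N\ell^{-m}R^{-(n-m)/2}$.
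\item On a single cube, the Loomis--Whitney inequality and the convexity of the phase yield a gain of this volume to the power $\alpha$. Since $m\alpha\le1$, the worst case is $\ell=R^{1/2}$, where the powers of $R$ cancel.
\end{enumerate}
The main point is that step (2) allows step (1) to stop at dimension $m$, rather than $k$. Below dimension $m$ partitioning has a cost, and that is the cost which transverse equidistribution repays in \cite{Guth18,GHI,OuWang,Schippa}.

\medskip

The closest precedents are the constant coefficient $(n-1)$-linear and $(n-2)$-linear restriction theorems of Bejenaru \cite{BejCurv} and Temur \cite{Temur}. They too follow polynomial partitioning with a localized multilinear estimate \cite{BejLoc} for the tangent packets, and they use curvature as we do in Section \ref{ss:cube}. The splitting into cellular, transverse and tangential parts is Guth's \cite{Guth16}. Partitioning with bounded degree goes back to Solymosi--Tao \cite{ST}, and Lemma \ref{lem:partition} is a relative of the grains decomposition of Guth--Zahl \cite{GZ}. Lemma \ref{lem:visibility} is a version with a small loss of Guth's visibility theorem \cite{Guth10,CV}. The proof of Lemma \ref{lem:LW} is modelled on the short proofs \cite{Guth15,BejShort} of the Bennett--Carbery--Tao inequalities \cite{BCT}. Taylor approximation of the core curves comes from \cite{BG,GHI}, the rescaling from \cite{Lee,BHS}, and the idea of flattening the cone before decoupling from \cite{GLMX,Schippa}. What we add is the combination (1)--(3) and the elementary proofs in Section \ref{s:poly}.

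\medskip

\emph{Outline of the paper:} Section \ref{s:prelim} normalizes the phase and introduces wave packets. Section \ref{s:poly} contains the geometry for steps (1) and (2), and Section \ref{s:local} carries out step (3). Theorem \ref{thm:broad} is proved in Section \ref{s:induction} and Theorem \ref{thm:main} in Section \ref{s:linear}. We do not revisit the examples, the $\varepsilon$-removal or the local smoothing estimates of \cite{Schippa}.

\medskip

\textbf{Basic notation:}
\begin{itemize}
\item We write $x=(x',x_n)=(x'',x_{n-1},x_n)$, and likewise for other vectors in $\R^n$.
\item For $I\subseteq\{1,\dots,n\}$, $\R^I$ is the span of the $e_j$ with $j\in I$. Orthogonal projections onto $\R^I$ and onto a subspace $V$ are denoted by $\pi_I$ and $\pi_V$.
\item $|S|$ is the Lebesgue measure of $S$ in the appropriate dimension, and $\#S$ its cardinality.
\item $\Rap(R)$ is a quantity that is $O_N(R^{-N})$ for every $N$.
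\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Parameters and constants}
The parameters are chosen in the order $\varepsilon$, $\delta$, $A$, $K$, $c$. We take $\delta<1/100$ such that $d=1/(2\delta)$ is an integer. Implicit constants may depend on these parameters and on bounds for the derivatives of the functions $\psi$ and $b$ below, but not otherwise on the data. The constants $C_n$, $C_K$ and $C_\varepsilon$ depend only on $n$ and the subscript, and may change from line to line. The constants in $O(c)$ and $R^{O(\delta)}$ depend only on $n$.

\subsection{Reduction of the phase and the amplitude}\label{ss:red}

\begin{definition}
Let $c>0$ be small. The pair $(\phi,b)$ is \emph{$c$-reduced} if $b\in C_c^\infty(\R^n)$ is supported in $\{|x_n|\le1\}$ and
\begin{equation}\label{eq:reduced}
\phi(x;\omega)=x'\cdot\omega+\omega_{n-1}\big(x_n|z|^2/2+\psi(x;z)\big),
\end{equation}
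where, on $\R^n\times\{|z|\le3\}$, all derivatives of $\psi$ are bounded and $\|\psi\|_{C^3}\le c$. The associated operator is $T^\lambda f(x)=b(x/\lambda)\int_{\Xi^+}e^{i\phi^\lambda(x;\omega)}f(\omega)\,d\omega$.
\end{definition}

\begin{lemma}\label{lem:reduction}
To prove Theorem \ref{thm:main}, it suffices to find for each $\varepsilon>0$ some $c_0>0$ such that \eqref{eq:main} holds for $p=p_n$, for $f$ supported in $\Xi$, and for reduced data with
\begin{equation}\label{eq:initial}
\psi\in C_c^\infty(\R^n\times\R^{n-2}),\qquad\|\psi\|_{C^5}\le c_0,\qquad\supp b\subseteq B(0,1).
\end{equation}
\end{lemma}

\begin{proof}
Larger $p$ follow by interpolation with the trivial case $p=\infty$. By a partition of unity, it suffices to treat amplitudes supported in a sufficiently small neighbourhood of a given point $(x_0,\omega_0)\in\supp a$. We may apply a local diffeomorphism to the variable $x$ of $(\phi,a)$, change $\omega$ linearly, subtract $\phi(x_0;\omega)$ from $\phi$, and multiply $\phi$ by a positive constant. None of this affects the hypotheses or the conclusion.

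So let $x_0=0$, $\omega_0=e_{n-1}$ and $\phi(0;\cdot)=0$. By $C1)$ we can use $\partial_\omega\phi(x;e_{n-1})$ as the variable $x'$. Homogeneity then gives $\phi=x'\cdot\omega+\omega_{n-1}F(x;z)$, where $F(0;z)$, $F(x;0)$ and $\partial_zF(x;0)$ vanish. Now $G(0;e_{n-1})=\pm e_n$, and $C2^+)$ says that $\partial_{x_n}\partial_z^2F(0;0)$ is definite. We make this matrix the identity by changing the sign of $x_n$ if necessary, and by dual linear changes of $\omega'$ and $x''$.

Replace $\phi$ by $\rho^3\phi(\rho^{-2}x'',\rho^{-3}x_{n-1},\rho^{-1}x_n;\rho^{-1}\omega',\omega_{n-1})$. This replaces $F$ by
\[
\rho^3F(\rho^{-2}x'',\rho^{-3}x_{n-1},\rho^{-1}x_n;\rho^{-1}z),
\]
which by Taylor's formula tends to $x_n|z|^2/2$ in $C^\infty_{\mathrm{loc}}$ as $\rho\to\infty$. Take $\rho$ large, and let $\psi$ be the difference multiplied by a fixed cutoff equal to $1$ near the origin. Then $\psi$ satisfies \eqref{eq:initial}, and \eqref{eq:reduced} holds near $(0,e_{n-1})$.

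If $a$ is supported close enough to this point, we may take $f$ supported in $\Xi$. Expand $a=\sum_{l\in\Z^{n-1}}a_l(x)e^{il\cdot\omega}$ on $\Xi$. We have $|a_l|\lesssim(1+|l|)^{-n}b$ for a bump function $b$, and $e^{il\cdot\omega}$ can be absorbed into $f$. Summing in $l$ finishes the proof.
\end{proof}

From now on all data are $c$-reduced.

\subsection{Geometry of reduced phases}
Let $\xi(x;\omega)=\partial_x\phi(x;\omega)$, and let
\[
v(x;\omega)=\big(-(\partial^2_{\omega x'}\phi)^{-1}\partial^2_{\omega x_n}\phi,\,1\big),
\]
which is a multiple of $G$. All derivatives of $\xi$ and $v$ are bounded on $\R^n\times\Xi^+$. For $\psi=0$ these maps are $\xi_*(\omega)=(\omega,\omega_{n-1}|z|^2/2)$ and $v_*(\omega)$. In general,
\begin{equation}\label{eq:close}
\|\xi(x;\cdot)-\xi_*\|_{C^1(\Xi^+)}+\|v(x;\cdot)-v_*\|_{C^1(\Xi^+)}=O(c).
\end{equation}
Let $H(\omega)$ be the symmetric $n\times n$ matrix with $\langle H(\omega)\nu,\nu\rangle=|\nu''-\nu_{n-1}z|^2/\omega_{n-1}$. Since $dz=(d\omega'-z\,d\omega_{n-1})/\omega_{n-1}$, differentiation gives
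\begin{equation}\label{eq:shape}
v_*\cdot d\xi_*=0,\qquad dv_*=-H\,d\xi_*.
\end{equation}
Convexity enters the broad estimate through the next lemma. It shows that $H$ is positive definite on the vectors orthogonal to two distinct directions.

\begin{lemma}\label{lem:convex}
For $\omega_1,\omega_2\in\Xi^+$ with angular variables $z_1,z_2$, and for $\nu\in\R^n$,
\[
|z_1-z_2|^2|\nu|\le C_n\big(\langle H(\omega_1)\nu,\nu\rangle^{1/2}+|\nu\cdot v_*(\omega_1)|+|\nu\cdot v_*(\omega_2)|\big).
\]
\end{lemma}

\begin{proof}
The identity
\[
\nu\cdot v_*(\omega_2)-\nu\cdot v_*(\omega_1)=-(\nu''-\nu_{n-1}z_1)\cdot(z_2-z_1)+\tfrac12\nu_{n-1}|z_2-z_1|^2
\]
bounds $\nu_{n-1}$. Then $\langle H(\omega_1)\nu,\nu\rangle$ controls $\nu''$, and $\nu\cdot v_*(\omega_1)$ controls $\nu_n$.
\end{proof}

\subsection{The $L^2$-estimate}
For any ball $B_s$ of radius $s\lesssim\lambda$ we have H\"ormander's bound \cite{Hormander}
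\begin{equation}\label{eq:L2}
\|T^\lambda f\|_{L^2(B_s)}^2\lesssim s\|f\|_2^2.
\end{equation}
Indeed, fix $x_n$ and integrate $|T^\lambda f|^2$ against a bump function adapted to a $\lambda$-ball in $x'$. By \eqref{eq:close} and integration by parts, the resulting quadratic form in $f$ has kernel $O(\lambda^{n-1}(1+\lambda|\omega-\tilde\omega|)^{-n})$. Apply Schur's test and integrate in $x_n$.

\subsection{Wave packets}\label{ss:packets}
Let $R$ be large with $R^{1+2\delta}\le\lambda$, and put
\[
w=R^{1/2+\delta},\qquad r=R/w=R^{1/2-\delta},\qquad Q_q=wq+[0,w)^n\quad(q\in\Z^n).
\]
A tube will have width $w$ and pass through about $r$ of these cubes. We describe its core in units of $w$.

\begin{definition}
A \emph{curve} is a polynomial map $\gamma:\R\to\R^n$ of degree at most $d$ whose last coordinate is $t\mapsto t$. With $C_0=100n$, it \emph{meets} $q\in\Z^n$ if
\[
|\gamma(q_n)-q|\le C_0\qquad\text{and}\qquad|\dot\gamma(q_n)|\le C_0.
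\]
We then write $\gamma\sim q$. A curve meets a subset of $\Z^n$ if it meets one of its points.
\end{definition}

\begin{lemma}\label{lem:packets}
Let $f\in L^2(\R^{n-1})$, and let $Y\subseteq\Z^n$ have diameter at most $2r$. There are functions $f_T$ supported in $\Xi^+$, numbers $c_T$ and curves $\gamma_T$, indexed by a countable set $\T$, such that $f=\sum_Tf_T$ on $\bigcup\tau$. With $f_{\mathbb S}=\sum_{T\in\mathbb S}f_T$, the following hold for all $\mathbb S\subseteq\T$ and $q,\tilde q\in Y$.
\begin{itemize}
\item[(i)] $\|f_{\mathbb S}\|_2^2\lesssim\sum_{T\in\mathbb S}|c_T|^2\lesssim\|f\|_2^2$.
\item[(ii)] If no $\gamma_T$ with $T\in\mathbb S$ meets $q$, then $\Br_0f_{\mathbb S}\le\Rap(R)\|f\|_2$ on $Q_q$.
\item[(iii)] If $\gamma_T\sim q$, then $|v(wq/\lambda;\omega)-\dot\gamma_T(q_n)|\lesssim1/r$ for $\omega\in\supp f_T$.
\item[(iv)] If $\gamma_T$ meets $q$ and $\tilde q$, then $|q-\tilde q|\lesssim1+|q_n-\tilde q_n|$.
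\end{itemize}
\end{lemma}

\begin{proof}
Fix $x_0\in wY$ and let $\Phi(x;\omega)=\phi^\lambda(x;\omega)-\phi^\lambda(x_0;\omega)$. Take real bump functions $\chi_\theta$ adapted to finitely overlapping balls $\theta=B(\omega_\theta,R^{-1/2})\subseteq\Xi^+$, with $\sum\chi_\theta^2=1$ on $\bigcup\tau$. Expand $\chi_\theta e^{i\phi^\lambda(x_0;\cdot)}f$ in a Fourier series on a cube of side $2\pi R^{-1/2}$. This gives the decomposition, with
\[
f_T=c_TR^{(n-1)/4}e^{-i\phi^\lambda(x_0;\omega)-iy\cdot\omega}\chi_\theta(\omega),\qquad T=(\theta,y),\quad y\in R^{1/2}\Z^{n-1}.
\]
Parseval's identity gives (i). For $|x-x_0|\lesssim R$ all $\omega$-derivatives of $\Phi$ are $O(R)$, so integration by parts shows that
\begin{equation}\label{eq:decay}
|T^\lambda(a_\tau f_T)(x)|\lesssim_N|c_T|\big(1+R^{-1/2}|\partial_\omega\Phi(x;\omega_\theta)-y|\big)^{-N}.
\end{equation}

The derivative of $x'\mapsto\partial_\omega\Phi(x',t;\omega_\theta)$ is within $O(c)$ of the identity on all of $\R^{n-1}$. Hence there is a unique point $\Gamma(t)$ with last coordinate $t$ and $\partial_\omega\Phi(\Gamma(t);\omega_\theta)=y$, and
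\[
|x-\Gamma(x_n)|\le2|\partial_\omega\Phi(x;\omega_\theta)-y|.
\]
Differentiation gives $\dot\Gamma=v(\Gamma/\lambda;\omega_\theta)$. Thus $|\dot\Gamma|\le6$ and $|\Gamma^{(d+1)}|\lesssim\lambda^{-d}\le R^{-d-1}$. Let $\tilde\Gamma$ be the Taylor polynomial of degree $d$ of $\Gamma$ at $t_0=(x_0)_n$. For $|t-t_0|\le2R$ we get $|\Gamma-\tilde\Gamma|\lesssim1$ and $|\frac{d}{dt}(\Gamma-\tilde\Gamma)|\lesssim1/R$. Put $\gamma_T(t)=\tilde\Gamma(wt)/w$.

Now (iv) is clear, and (iii) holds because $w/\lambda+R^{-1/2}\lesssim1/r$. If $\gamma_T$ does not meet $q$, then $|x-\Gamma(x_n)|\ge2w$ on $B(wq,2nw)$. Summing \eqref{eq:decay} over such $T$ gives (ii).
\end{proof}

\section{Polynomial partitioning for lattice points}\label{s:poly}

This section concerns only curves and finite subsets of $\Z^n$. We use the following consequence of the ham sandwich theorem.

\begin{theorem}[{Guth--Katz \cite{GK}, in the form of \cite[Section~1]{Guth16}}]\label{thm:GK}
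Let $F\in L^1(\R^s)$ be non-negative and let $D\ge1$. There is a non-zero polynomial $P$ of degree at most $D$ such that $\{P\ne0\}$ is a disjoint union of open sets $U_i$ with $\int_{U_i}F\le C_sD^{-s}\int F$.
\end{theorem}

\subsection{A single partition}

\begin{lemma}\label{lem:cut}
Let $Y\subseteq\Z^n$ be finite, $\emptyset\ne I\subseteq\{1,\dots,n\}$ and $D\ge1$. We can partition $Y$ into cells $O_i$ and a wall $W$, and choose unit vectors $\nu_q\in\R^I$ for $q\in W$, so that:
\begin{itemize}
\item[(a)] $\#O_i\le C_nD^{-\#I}\#Y$, and every curve meets at most $dD+1$ cells;
\item[(b)] for every curve $\gamma$ there is a non-empty set $E\subseteq\R$ with $\#E\lesssim_D1$ such that
\[
|\nu_q\cdot\dot\gamma(q_n)|\lesssim_D(1+\dist(q_n,E))^{-1}\qquad\text{whenever }\gamma\sim q\in W.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $B_q\subseteq\R^I$ be the closed ball of radius $C_0$ about $\pi_Iq$. Apply Theorem \ref{thm:GK} in $\R^I$ to $\sum_{q\in Y}1_{B_q}$. Let $O_i=\{q\in Y:B_q\subseteq U_i\}$, and let $W$ be the rest of $Y$. Regard $P$ as a polynomial on $\R^n$. If $\gamma$ meets $O_i$, then $\pi_I\gamma$ enters $U_i$. Since $P\circ\gamma$ has degree at most $dD$, (a) follows.

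For polynomials $F$ of degree at most $D$ let $\|F\|_x=\max_\beta|\partial^\beta F(x)|$. By Taylor's formula, $\|F\|_x\lesssim_D\|F\|_y$ when $|x-y|\le C_0$. If $q\in W$, then $P$ has a zero within distance $C_0$ of $q$, because $B_q$ is connected. Hence $|P(q)|\lesssim_D\max_{\beta\ne0}|\partial^\beta P(q)|$. So some $\beta$ satisfies $|\nabla\partial^\beta P(q)|\gtrsim_D\|P\|_q>0$. Let $\nu_q\in\R^I$ be the direction of this gradient.

Given $\gamma$, put $p_\beta=(\partial^\beta P)\circ\gamma$. Let $E$ consist of $0$ and the real parts of the complex roots of those $p_\beta$ that are not identically zero. Logarithmic differentiation gives $|\dot p_\beta(t)|\le dD|p_\beta(t)|/\dist(t,E)$ for $t\notin E$. If $\gamma\sim q\in W$, $t=q_n\notin E$ and $u=\dot\gamma(t)$, then
\[
|\nu_q\cdot u|\lesssim_D\frac{\|u\cdot\nabla P\|_q}{\|P\|_q}\lesssim_D\frac{\|u\cdot\nabla P\|_{\gamma(t)}}{\|P\|_{\gamma(t)}}=\frac{\max_\beta|\dot p_\beta(t)|}{\max_\beta|p_\beta(t)|}\le\frac{dD}{\dist(t,E)}.
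\]
Together with $|\dot\gamma(q_n)|\le C_0$, this proves (b).
\end{proof}

\subsection{Tangent planes}
The numbers $\alpha$ and $m$ are those of \eqref{eq:alpha}.

\begin{lemma}\label{lem:partition}
Every finite $Y\subseteq\Z^n$ admits a partition $\mathcal Z$ and $m$-dimensional subspaces $V_q$, $q\in Y$, such that for every curve $\gamma$:
\begin{itemize}
\item[(a)] $\displaystyle\sum_{Z\in\mathcal Z:\ \gamma\text{ meets }Z}(\#Z)^\alpha\le2(\#Y)^\alpha$;
\item[(b)] for each $Z\in\mathcal Z$ there is a non-empty set $E_{\gamma,Z}$ of $O(1)$ real numbers such that
\[
\dist(\dot\gamma(q_n),V_q)\lesssim(1+\dist(q_n,E_{\gamma,Z}))^{-1}\qquad\text{whenever }\gamma\sim q\in Z.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $(m+1)\alpha>1$, we can fix $D$ so large that $\vartheta=C_nD^{-m-1}$ satisfies $2^{n+1}(dD+1)\vartheta^\alpha\le1$. We use induction on $\#Y$. Apply Lemma \ref{lem:cut} for every $I$ with $\#I=m+1$, and let $Z_0$ be the intersection of all the walls. Assign each point of $Y\setminus Z_0$ to one cell containing it. This splits $Y\setminus Z_0$ into sets of at most $\vartheta\#Y$ points, of which a curve meets at most $2^n(dD+1)$. Partition each of them by induction, and add $Z_0$ to the partition. The sum in (a) is at most
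\[
(\#Y)^\alpha+2^n(dD+1)\cdot2(\vartheta\#Y)^\alpha\le2(\#Y)^\alpha.
\]

It remains to prove (b) for $Z_0$. At $q\in Z_0$ we have a unit vector $\nu_q^I\in\R^I$ for each $I$. For $s=1,\dots,n-m$ in turn, choose a set $I_s$ of $m+1$ indices avoiding $j_1,\dots,j_{s-1}$, and then $j_s\in I_s$ with $|\nu_q^{I_s}\cdot e_{j_s}|\ge n^{-1/2}$. The matrix $(\nu_q^{I_s}\cdot e_{j_t})_{s,t}$ is triangular. So the wedge product of these $n-m$ unit vectors has norm at least $n^{-n/2}$. Let $V_q$ be their orthogonal complement. Then $\dist(u,V_q)\le C_n\max_I|\nu_q^I\cdot u|$ for all $u$. Take for $E_{\gamma,Z_0}$ the union over $I$ of the sets in Lemma \ref{lem:cut}(b).
\end{proof}

\subsection{Visibility}

\begin{lemma}\label{lem:visibility}
For every set $Z\subseteq\Z^n$ of $N\ge1$ points there are $n\times n$ matrices $M_q$, $q\in Z$, such that $\|M_q\|\le C_n$, $|\det M_q|\gtrsim N^{-1-n\delta}$, and
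\begin{equation}\label{eq:short}
\sum_{q\in Z:\ \gamma\sim q}|M_q\dot\gamma(q_n)|\le1\qquad\text{for every curve }\gamma.
\end{equation}
\end{lemma}

\begin{proof}
We claim that for each $I\subseteq\{1,\dots,n\}$ there are linear maps $M_q:\R^I\to\R^I$ with
\[
|\det M_q|\ge1/N,\qquad\sum_{q\in Z:\ \gamma\sim q}|M_q\pi_I\dot\gamma(q_n)|\le L_IN^\delta,
\]
where $L_I$ does not depend on $Z$ or $\gamma$. We use induction on $s=\#I$, the case $s=0$ being trivial, and for fixed $I$ induction on $N$. Apply Lemma \ref{lem:cut}, and put $\vartheta=C_nD^{-s}$. As $(dD+1)\vartheta^{1/s}$ is bounded in $D$, we can fix $D$ with $\vartheta<1$ and $(dD+1)\vartheta^{1/s+\delta}\le1/2$.

On each cell, take the maps given by the induction on $N$ and multiply them by $\vartheta^{1/s}$. Their determinants are then at least $\vartheta/(\vartheta N)$ in modulus. The cells contribute at most
\[
(dD+1)\vartheta^{1/s}L_I(\vartheta N)^\delta\le\tfrac12L_IN^\delta.
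\]

For $j\in I$ let $M_q^j$ be the maps for the set $Z$ and the index set $I\setminus\{j\}$. For $q$ in the wall, choose $j\in I$ with $|\nu_q\cdot e_j|\ge n^{-1/2}$ and put
\[
M_qu=\sqrt n\,(\nu_q\cdot u)\,e_j+M_q^j\pi_{I\setminus\{j\}}u.
\]
This map is block triangular, so $|\det M_q|\ge|\det M_q^j|\ge1/N$. A curve meets $O(1)$ lattice points at each height $q_n$. By Lemma \ref{lem:cut}(b), the wall therefore contributes at most $O(\log 2N)+\sum_{j\in I}L_{I\setminus\{j\}}N^\delta$. This is at most $\frac12L_IN^\delta$ if $L_I$ is large, and the claim follows.

Take $I=\{1,\dots,n\}$ and divide the maps by $L_IN^\delta$. To bound $\|M_q\|$, test \eqref{eq:short} on the lines through $q$ with directions $e_n$ and $e_j+e_n$, $j<n$.
\end{proof}

\section{Estimates on a single cube}\label{s:local}

\subsection{A multilinear inequality}
Let $U$ be a finite vector of $L^2$-functions on $\R^n$, each with Fourier support of bounded diameter, and let $|U|$ be its Euclidean length. Each component is reproduced by convolution with a modulate of a fixed Schwartz function. Hence, by Cauchy--Schwarz,
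\begin{equation}\label{eq:Bernstein}
\sup_{B(x,L)}|U|^2\lesssim_L\int|U(y)|^2(1+|x-y|)^{-n-1}\,dy.
\end{equation}
For $r\ge1$, call a set $S\subseteq\R^n$ \emph{$(I,\eta,r)$-flat} if
\[
|\zeta|\le1+1/r\quad\text{and}\quad|\pi_I\zeta|\le\eta|\zeta|+1/r\qquad\text{for all }\zeta\in S-S.
\]

\begin{lemma}\label{lem:LW}
There is $\eta=\eta(n,\delta)>0$ with the following property. Let $I_1,\dots,I_k$ be a partition of $\{1,\dots,n\}$, and let $r,L\ge1$. Let $U_1,\dots,U_k$ be finite vectors of $L^2$-functions such that each component of $U_i$ has $(I_i,\eta,r)$-flat Fourier support. Then
\[
\int_{\R^n}\prod_{i=1}^k\sup_{B(x,L)}|U_i|^{\frac2{k-1}}\,dx\lesssim_{L}r^\delta\Big(r^{-n}\prod_{i=1}^k\|U_i\|_2^2\Big)^{\frac1{k-1}}.
\]
\end{lemma}

\begin{proof}
Let $\eta\le1/2$, and let $\mathbf C(r)$ be the best constant in this inequality without the factor $r^\delta$. For $r\le4L/\eta$, H\"older's inequality and \eqref{eq:Bernstein} give $\mathbf C(r)\lesssim_{L,\eta}1$. For larger $r$ we show that $\mathbf C(r)\le C_n\mathbf C(\eta r/4)$. The lemma then follows by iteration, once $(4/\eta)^\delta\ge C_n$.

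Let $s=\eta r$. Fix a Schwartz function $\chi$ on $\R$ with $\chi\ge1$ on $[-2,2]$ and $\supp\hat\chi\subseteq[-\frac1n,\frac1n]$. For $q\in\Z^n$ put
\begin{equation}\label{eq:chi}
\chi_q(x)=\prod_{j=1}^n\chi(x_j/s-q_j),\qquad\chi_{q,i}(x)=\prod_{j\notin I_i}\chi(x_j/s-q_j).
\end{equation}
Multiplication by $\chi_q$ enlarges Fourier supports by at most $1/s$. So the components of $\chi_qU_i$ have $(I_i,\eta,s/4)$-flat Fourier support. Also $\chi_q\ge1$ on the $L$-neighbourhood of $sq+[0,s]^n$. With $n_i=\#I_i$, the integral is therefore at most
\begin{equation}\label{eq:LWstep}
C_n\mathbf C(s/4)\sum_{q\in\Z^n}\prod_{i=1}^k\big(s^{-n_i}\|\chi_qU_i\|_2^2\big)^{\frac1{k-1}}.
\end{equation}

Multiplication by $\chi_{q,i}$ enlarges Fourier supports only in the directions orthogonal to $\R^{I_i}$. Consider two points of an enlarged support that differ by a vector $\zeta\in\R^{I_i}$. Flatness gives $|\zeta|\le\eta(|\zeta|+2/s)+1/r$, so $|\zeta|\le6/r$. Use Plancherel's theorem in the variables outside $I_i$, and Cauchy--Schwarz on these short fibres. For every $y\in\R^{I_i}$ we obtain
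\[
\int_{\{\pi_{I_i}x=y\}}|\chi_{q,i}U_i|^2\le C_nr^{-n_i}\|\chi_{q,i}U_i\|_2^2.
\]
Integrating in $y$ against the squares of the remaining factors of $\chi_q$ gives
\[
s^{-n_i}\|\chi_qU_i\|_2^2\le C_nr^{-n_i}\|\chi_{q,i}U_i\|_2^2=:F_i\big((q_j)_{j\notin I_i}\big).
\]
The sum of $F_i$ over its arguments is at most $C_nr^{-n_i}\|U_i\|_2^2$. The Loomis--Whitney inequality on $\Z^{I_1}\times\dots\times\Z^{I_k}$ states that $\sum_q\prod_iF_i^{1/(k-1)}\le\prod_i(\sum F_i)^{1/(k-1)}$. Inserting this into \eqref{eq:LWstep} gives $\mathbf C(r)\le C_n\mathbf C(s/4)$.
\end{proof}

\subsection{Directions in a convex set}\label{ss:cube}
We return to the notation of Section \ref{ss:packets}.

\begin{proposition}\label{prop:local}
Let $c$ be sufficiently small in terms of $n$, $\delta$ and $K$. Let $\cK\supseteq B(0,1/r)$ be a compact convex set with $\cK=-\cK$. Suppose that $g$ is supported in $\Xi^+$ and that $v(wq/\lambda;\omega)\in\cK$ for all $\omega\in\supp g$. Then for $X\subseteq\Z^n\cap Q_q$,
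\[
\sum_{x\in X}(\Br_1g(x))^2\lesssim R^{O(\delta)}r^{-1}\big(r^n|\cK|\,\#X\big)^\alpha\|g\|_2^2.
\]
\end{proposition}

\begin{proof}
Let $\|g\|_2=1$. We show that
\begin{equation}\label{eq:two}
\sum_{x\in X}(\Br_1g)^2\lesssim w,\qquad\sum_{x\in X}(\Br_1g)^{\frac{2k}{k-1}}\lesssim R^{O(\delta)}|\cK|^{\frac1{k-1}}.
\end{equation}
By H\"older's inequality, the second bound gives $\sum_X(\Br_1g)^2\lesssim R^{O(\delta)}(|\cK|\,\#X)^{1/k}$. The proposition is the geometric mean of this and the first bound, with weights $k\alpha$ and $1-k\alpha=n\alpha-1$. Errors of size $\Rap(R)$ are harmless in \eqref{eq:two}, because $|\cK|\gtrsim r^{-n}$.

\smallskip
\textbf{Freezing the coefficients.} Write $\xi(\omega)=\xi(wq/\lambda;\omega)$ and $v(\omega)=v(wq/\lambda;\omega)$. Fix $\chi_0\in C_c^\infty(\R^n)$ equal to $1$ on $B(0,2n)$. For $h$ supported in $\Xi^+$, define $u[h]$ by restricting the Fourier transform of $\chi_0(x/w-q)T^\lambda h(x)$ to $\xi(\supp h)+B(0,1/r)$.

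Since $w^2\le\lambda$, the function $\phi^\lambda(wq+wy;\omega)-\phi^\lambda(wq;\omega)-wy\cdot\xi(\omega)$ has bounded $y$-derivatives on $\supp\chi_0$. So the Fourier transform of $\chi_0(x/w-q)b(x/\lambda)e^{i\phi^\lambda(x;\omega)}$ at $\zeta$ is $O_N(w^n(1+w|\zeta-\xi(\omega)|)^{-N})$. With $w/r=R^{2\delta}$ and \eqref{eq:L2}, we get
\begin{equation}\label{eq:freeze}
|T^\lambda h-u[h]|\le\Rap(R)\|h\|_2\ \text{ on }B(wq,2nw),\qquad\|u[h]\|_2^2\lesssim w\|h\|_2^2.
\end{equation}
The first bound in \eqref{eq:two} follows by applying \eqref{eq:Bernstein} to each $u[g_\tau]$.

\smallskip
\textbf{Choosing transverse pieces.} Partition each $\tau\cap\supp g$ into $O(1)$ measurable sets $\kappa$ of diameter at most $c$. Put $g_\kappa=1_\kappa g_\tau$ and fix $\omega_\kappa\in\kappa$. Given $x$ with $\Br_1g(x)>0$, we select $\kappa_1,\dots,\kappa_k$ in turn, writing $\omega_i=\omega_{\kappa_i}$. At step $i$, take a $(k-1)$-dimensional subspace $V_i$ containing $v_*(\omega_j)$ for all $j<i$. Some $\tau\notin V_i$ satisfies $(T^\lambda g_\tau)^*(x)\ge\Br_1g(x)$. One of its pieces $\kappa_i$ then satisfies $(T^\lambda g_{\kappa_i})^*(x)\gtrsim\Br_1g(x)$. By construction,
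\begin{equation}\label{eq:wedge}
|v_*(\omega_1)\wedge\dots\wedge v_*(\omega_k)|\ge K^{-2k}.
\end{equation}
There are $O(1)$ such tuples. It therefore suffices to fix one and to bound
\begin{equation}\label{eq:product}
\sum_{x\in X}\prod_{i=1}^k(T^\lambda g_{\kappa_i})^*(x)^{\frac2{k-1}}.
\end{equation}

\smallskip
\textbf{Choosing coordinates.} Let $v_i=v(\omega_i)\in\cK$, let $V$ be the span of $v_1,\dots,v_k$, and let $H=H(\omega_1)$. Use \eqref{eq:close}, \eqref{eq:wedge} and Lemma \ref{lem:convex}. For $c$ small they give
\[
|v_1\wedge\dots\wedge v_k|\ge C_K^{-1},\qquad\langle H\nu,\nu\rangle\ge C_K^{-1}|\nu|^2\quad(\nu\in V^\perp).
\]
Let $\nu_{k+1},\dots,\nu_n$ be an orthonormal basis of $V^\perp$, and let $\Lambda$ be the matrix with columns $v_1,\dots,v_k,H\nu_{k+1},\dots,H\nu_n$. Then
\[
|\det\Lambda|=|v_1\wedge\dots\wedge v_k|\,\det(\langle H\nu_i,\nu_j\rangle)_{i,j}\ge C_K^{-1},
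\]
and so $\|\Lambda^{\pm1}\|\le C_K$.

\smallskip
\textbf{Slicing the first piece.} Tile $V^\perp$ by cubes of side $1/r$. Split $\kappa_1$ into $J$ non-empty sets $\kappa_{1,j}$ according to the cube that contains $\pi_{V^\perp}v(\omega)$. The cubes that occur lie in $(1+\sqrt n)\pi_{V^\perp}\cK$. Since $\cK+(\cK\cap V)\subseteq2\cK$, Fubini's theorem gives $|\pi_{V^\perp}\cK|\,|\cK\cap V|\le2^n|\cK|$. Moreover $|\cK\cap V|\gtrsim1$, because $\pm v_i\in\cK$. As $v$ is also bounded, we conclude that
\[
J\lesssim r^{n-k}\min(1,|\cK|).
\]
Let $U_1=(u[1_{\kappa_{1,j}}g_{\kappa_1}])_{j=1}^J$, and let $U_i=u[g_{\kappa_i}]$ for $i\ge2$. The sets $\kappa_{1,j}$ are disjoint, so \eqref{eq:freeze} gives $\|U_i\|_2^2\lesssim w$ for all $i$. By Cauchy--Schwarz, $(T^\lambda g_{\kappa_1})^*\le J^{1/2}U_1^*+\Rap(R)$ on $Q_q$.

\smallskip
\textbf{Verifying flatness.} Let $\omega,\tilde\omega\in\kappa_i$ and $\zeta=\xi(\omega)-\xi(\tilde\omega)$. Then $|\omega-\tilde\omega|\le2|\zeta|=O(c)$. By \eqref{eq:close}, \eqref{eq:shape} and the mean value theorem,
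\[
v_i\cdot\zeta=O(c)|\zeta|,\qquad\text{and for }i=1\text{ also}\quad v(\omega)-v(\tilde\omega)=-H\zeta+O(c)|\zeta|.
\]
If $\omega$ and $\tilde\omega$ lie in the same $\kappa_{1,j}$, it follows that $|H\nu_l\cdot\zeta|\le O(c)|\zeta|+C_n/r$ for $l>k$. Composition with $\Lambda$ takes a frequency $\zeta$ to $\Lambda^{t}\zeta$, whose coordinates are the numbers $v_i\cdot\zeta$ and $H\nu_l\cdot\zeta$. Put
\[
I_1=\{1,k+1,\dots,n\},\qquad I_i=\{i\}\quad(2\le i\le k).
\]
We have shown that each component of $U_i\circ\Lambda$ has $(I_i,C_Kc,r/C_K)$-flat Fourier support. Choose $c$ with $C_Kc\le\eta$, and apply Lemma \ref{lem:LW} with $L$ large in terms of $K$. Up to $\Rap(R)$, the sum \eqref{eq:product} is
\[
\lesssim r^\delta\big(Jr^{-n}w^k\big)^{\frac1{k-1}}\lesssim r^\delta\big((w/r)^k|\cK|\big)^{\frac1{k-1}}.
\]
This is the second bound in \eqref{eq:two}.
\end{proof}

\section{Induction on the radius: proof of the broad estimate}\label{s:induction}

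Theorem \ref{thm:broad} will follow from a weighted $L^2$-estimate.

\begin{theorem}\label{thm:weighted}
There is $A=A(n,\delta)$ such that, for every $K$ and for $c$ as in Proposition \ref{prop:local},
\begin{equation}\label{eq:weighted}
\sum_{x\in X}(\Br_Af(x))^2\lesssim R^{\beta}(\#X)^\alpha\|f\|_2^2
\end{equation}
holds with $\beta=C_n\delta$, whenever $1\le R^{1+2\delta}\le\lambda$, $f\in L^2(\R^{n-1})$, and $X\subseteq\Z^n$ has diameter at most $R$.
\end{theorem}

\begin{proof}
Since $\Br_0f\lesssim\|f\|_2$, the estimate holds for $(A,\beta)=(0,n)$. Assume that it holds for a pair $(A,\beta)$ with $\beta>0$. We prove it for
\[
\big(A+d,\ \max\{(1-\delta/2)\beta,\,C_n\delta\}\big).
\]
The theorem follows after a number of steps that depends only on $n$ and $\delta$.

We may take $R$ large. At the cost of a factor $\log R$, we may assume that each cube $Q_q$ that intersects $X$ contains between $\mu$ and $2\mu$ of its points. Let $Y$ be the set of these $q$, so that $\mu\#Y\le\#X$. For $S\subseteq Y$ let $X_S=X\cap\bigcup_{q\in S}Q_q$. Apply Lemmas \ref{lem:packets} and \ref{lem:partition} to $Y$. We claim that every $Z\in\mathcal Z$ satisfies
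\begin{equation}\label{eq:piece}
\sum_{X_Z}(\Br_{A+d}f)^2\lesssim\big(R^{(1-\delta)\beta}+R^{O(\delta)}\big)(\mu\#Z)^\alpha\!\!\sum_{T:\ \gamma_T\text{ meets }Z}\!\!|c_T|^2+\Rap(R)\|f\|_2^2.
\end{equation}
Summing over $Z$ with Lemma \ref{lem:partition}(a) and Lemma \ref{lem:packets}(i) then completes the step.

\smallskip
\textbf{Sorting the wave packets.} Fix $Z$, and let $M_q$ be the matrices given by Lemma \ref{lem:visibility} for $Z$. Split $Z$ into blocks $B$, using a grid of cubes of diameter $s=R^{-\delta}r/2$. Each $X_B$ has diameter at most $R^{1-\delta}$. Let
\[
\T_B=\{T:\ \gamma_T\text{ meets some }q\in B\text{ with }\dist(q_n,E_{\gamma_T,Z})\le s\}.
\]
Let $\ell$ range over the $d$ numbers $1,R^\delta,\dots,R^{(d-1)\delta}=r$. For $q\in B$, place each $T\notin\T_B$ with $\gamma_T\sim q$ in the class $\T_{q,\ell}$, where $\ell$ is the largest of these numbers with $|M_q\dot\gamma_T(q_n)|\le1/\ell$. Such an $\ell$ exists by \eqref{eq:short}. On $Q_q$, \eqref{eq:triangle} and Lemma \ref{lem:packets}(ii) give
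\begin{equation}\label{eq:split}
\Br_{A+d}f\le\Br_Af_{\T_B}+\sum_\ell\Br_1f_{\T_{q,\ell}}+\Rap(R)\|f\|_2.
\end{equation}

\smallskip
\textbf{The transverse term.} Each set $E_{\gamma_T,Z}$ has $O(1)$ elements. By Lemma \ref{lem:packets}(iv), a given $T$ therefore belongs to $O(1)$ of the sets $\T_B$. The hypothesis at radius $R^{1-\delta}$ yields
\[
\sum_B\sum_{X_B}(\Br_Af_{\T_B})^2\lesssim R^{(1-\delta)\beta}(\mu\#Z)^\alpha\sum_{T:\ \gamma_T\text{ meets }Z}|c_T|^2.
\]

\smallskip
\textbf{The tangential terms.} Let $T\in\T_{q,\ell}$. As $T\notin\T_B$, Lemma \ref{lem:partition}(b) gives $\dist(\dot\gamma_T(q_n),V_q)\lesssim R^\delta/r$. Recall Lemma \ref{lem:packets}(iii), and that $\|M_q\|\le C_n$ and $\ell\le r$. For a large constant $C$, it follows that $v(wq/\lambda;\omega)$ lies in
\[
\cK=\{u\in V_q:|M_qu|\le CR^\delta/\ell\}+\{u\in V_q^\perp:|u|\le CR^\delta/r\}
\]
for all $\omega\in\supp f_{\T_{q,\ell}}$, and that $\cK\supseteq B(0,1/r)$. The Jacobian of $M_q$ restricted to $V_q$ is at least $|\det M_q|/\|M_q\|^{n-m}$. Since $\#Z\lesssim R^n$, we obtain
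\[
r^n|\cK|\lesssim R^{O(\delta)}\,\#Z\,(r/\ell)^m.
\]
Now apply Proposition \ref{prop:local}. Because $m\alpha\le1$, we have $r^{-1}(r/\ell)^{m\alpha}\le1/\ell$, and so
\begin{equation}\label{eq:tangent}
\sum_{X\cap Q_q}(\Br_1f_{\T_{q,\ell}})^2\lesssim R^{O(\delta)}(\mu\#Z)^\alpha\sum_{T\in\T_{q,\ell}}\frac{|c_T|^2}\ell.
\end{equation}
If $T\in\T_{q,\ell}$, the maximality of $\ell$ gives $1/\ell\le R^\delta(|M_q\dot\gamma_T(q_n)|+1/r)$. A curve meets $O(r)$ points of $Y$. Hence \eqref{eq:short} shows that, for each $T$,
\[
\sum_{(q,\ell):\ T\in\T_{q,\ell}}\frac1\ell\lesssim R^\delta.
\]
Sum \eqref{eq:tangent} over $q\in Z$ and $\ell$. Together with \eqref{eq:split} and the transverse term, this proves \eqref{eq:piece}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:broad}]
We may take $p=\bar p$ and $\lambda$ large. Let $R^{1+2\delta}=\lambda$. List the values of $\Br_Af$ on a subset of $\Z^n$ of diameter at most $R$ as $h_1\ge h_2\ge\cdots$. Theorem \ref{thm:weighted}, applied to the first $j$ points, gives $h_j^2\lesssim R^{O(\delta)}j^{\alpha-1}\|f\|_2^2$. Since $(1-\alpha)\bar p=2$ and $j\lesssim R^n$, we get $\sum_jh_j^{\bar p}\lesssim R^{O(\delta)}\|f\|_2^{\bar p}$. A cube $S$ of side $\lambda$ is covered by $O(R^{2n\delta})$ sets of diameter $R$. Hence
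\begin{equation}\label{eq:bigcube}
\|\Br_Af\|_{\ell^{\bar p}(\Z^n\cap S)}\lesssim R^{O(\delta)}\|f\|_2.
\end{equation}

The support of $\Br_Af$ is covered by $O(\lambda^{n/\varepsilon})$ disjoint such cubes, all contained in $\{|x_n|\le3\lambda\}$. Write $f(\omega)=\int e^{-iy\cdot\omega}F(y)\,dy$. For a cube $S$ with centre $x_S$, define $f_S$ by restricting $F$ to $|y-x_S'|\le C\lambda$, where $C$ is a large constant. By Plancherel's theorem, $\sum_S\|f_S\|_2^2\lesssim\|f\|_2^2$.

For $|x_n|\le\lambda$, all $\omega$-derivatives of $\phi^\lambda-x'\cdot\omega$ are $O(\lambda)$. If also $\dist(x,S)\le\lambda$ and $|y-x_S'|>C\lambda$, integration by parts gives
\[
\Big|\int e^{i(\phi^\lambda(x;\omega)-y\cdot\omega)}a_\tau(\omega)\,d\omega\Big|\lesssim_N|y-x_S'|^{-N}.
\]
Thus $\Br_Af\le\Br_Af_S+\Rap(\lambda)\|f\|_2$ on $S$. Apply \eqref{eq:bigcube} to each $f_S$, sum using $\bar p\ge2$, and take $\delta$ small in terms of $n$ and $\varepsilon$.
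\end{proof}

\section{From the broad to the linear estimate}\label{s:linear}

In this section $p=p_n$, $k=\lfloor n/2\rfloor+1$ and $0<\varepsilon<1$. A direct computation gives
\begin{equation}\label{eq:numerology}
\bar p\le p\le\frac{2n}{n-2},\qquad\sigma:=(n-2)(p-2)-2=\max(k-3,0)\Big(\frac p2-1\Big).
\end{equation}

\subsection{The narrow part}
Both $\xi_*$ and $v_*$ take values in $\{|u''|^2=2u_{n-1}u_n\}$. This is the circular cone of half-angle $\pi/4$ about $\mathbf e=(e_{n-1}+e_n)/\sqrt2$.

\begin{theorem}[{Bourgain--Demeter \cite[Theorem~1.2]{BD}}]\label{thm:BD}
Let $2\le p\le\frac{2n}{n-2}$. If each $F_\tau$ has Fourier support in the $2K^{-2}$-neighbourhood of $\xi_*(\tau)$, then
\[
\Big\|\sum_\tau F_\tau\Big\|_p^p\le C_\varepsilon K^\varepsilon\Big(\sum_\tau\|F_\tau\|_p^2\Big)^{p/2}.
\]
\end{theorem}

The following count is from \cite{OuWang}. We include a proof.

\begin{lemma}\label{lem:count}
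If $\dim V=k-1$, then at most $C_nK^{\max(k-3,0)}$ sectors satisfy $\tau\in V$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $n$, and we may take $K$ large. The map $z\mapsto u=v_*/|v_*|$ is bi-Lipschitz on $\{|z|\le3\}$, and $u\cdot\mathbf e=1/\sqrt2$. If $\dist(v_*,V)\le K^{-2}$, then $y=\pi_Vu$ is within $K^{-2}$ of $u$. Hence $|y|^2=1+O(K^{-2})$ and $y\cdot\pi_V\mathbf e=1/\sqrt2+O(K^{-2})$. In particular $|\pi_V\mathbf e|\ge1/2$. So the component of $y$ along $\pi_V\mathbf e$ is determined up to $O(K^{-2})$, and so is the squared length of the remaining component. Thus $u$ lies within $O(1/K)$ of a fixed sphere of bounded radius in a $(k-2)$-plane, or of a fixed point if $k=2$. This neighbourhood is covered by $O(K^{\max(k-3,0)})$ balls of radius $1/K$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $c$ be sufficiently small in terms of $n$, $\varepsilon$ and $K$, and suppose that $\supp b\subseteq B(0,\lambda^{1/\varepsilon})$. For $f$ supported in $\Xi$,
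\[
\|T^\lambda f\|_p^p\le C\lambda^{p\varepsilon}\|f\|_p^p+C_\varepsilon K^{\sigma+\varepsilon}\sum_\tau\|T^\lambda f_\tau\|_p^p.
\]
The constant $C$ may depend on all the parameters and on the derivative bounds of the data.
\end{proposition}

\begin{proof}
By \eqref{eq:close} we may assume that $|\xi(x;\omega)-\xi_*(\omega)|\le K^{-2}/2$. For $|\zeta-\xi_*(\omega)|\ge K^{-2}$, integration by parts in $x$ gives
\[
\Big|\int e^{i(\phi^\lambda(x;\omega)-x\cdot\zeta)}b(x/\lambda)\,dx\Big|\lesssim_N\lambda^{n+n/\varepsilon}(\lambda|\zeta-\xi_*(\omega)|)^{-N}.
\]
Define $F_\tau$ by restricting the Fourier transform of $T^\lambda f_\tau$ to the $K^{-2}$-neighbourhood of $\xi_*(\tau)$. By the Hausdorff--Young inequality, $\|T^\lambda f_\tau-F_\tau\|_p\le\Rap(\lambda)\|f\|_2$.

For $q\in\Z^n$ choose subspaces $V_1,\dots,V_A$ attaining the minimum in $\Br_Af(K^2q)$, with $A$ as in Theorem \ref{thm:broad}. Let $\mathcal N_q$ be the set of sectors with $\tau\in V_j$ for some $j$. On the cube $K^2q+[0,K^2]^n$ we have
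\begin{equation}\label{eq:BN}
|T^\lambda f|\le C_K\Br_Af(K^2q)+\Big|\sum_{\tau\in\mathcal N_q}\chi_qF_\tau\Big|+\sum_\tau|T^\lambda f_\tau-F_\tau|,
\end{equation}
where $\chi_q$ is the function in \eqref{eq:chi} with $s=K^2$. Since $A$ does not depend on $K$, Lemma \ref{lem:count} and \eqref{eq:numerology} give $(\#\mathcal N_q)^{p/2-1}\le C_\varepsilon K^\sigma$. By Theorem \ref{thm:BD} and H\"older's inequality,
\[
\Big\|\sum_{\tau\in\mathcal N_q}\chi_qF_\tau\Big\|_p^p\le C_\varepsilon K^{\sigma+\varepsilon}\sum_\tau\|\chi_qF_\tau\|_p^p.
\]
Integrate the $p$-th power of \eqref{eq:BN} over the cube and sum in $q$. The proposition follows from $\sum_q|\chi_q|^p\le C_n$, Theorem \ref{thm:broad} and $\|f\|_2\lesssim\|f\|_p$.
\end{proof}

\subsection{Rescaling a sector}
We always rescale from the same initial data, so the class of reduced data need not be closed under rescaling. For $|z_0|\le1$ and $\rho\ge1$ let $\Xi(z_0,\rho)=\Xi\cap\{|z-z_0|\le1/\rho\}$. If $f$ is supported there, then
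\[
\tilde f(\omega)=f(\omega_{n-1}z_0+\omega'/\rho,\ \omega_{n-1})
\]
is supported in $\Xi$, and $\|\tilde f\|_p^p=\rho^{n-2}\|f\|_p^p$.

\begin{lemma}\label{lem:rescale}
Assume \eqref{eq:initial} with $c_0$ small. For each $(z_0,\rho)$ there are $C_nc_0$-reduced data $(\tilde\phi,\tilde b)$, with $\supp\tilde b\subseteq B(0,C_n\rho^2)$ and with derivative bounds independent of $(z_0,\rho)$, such that
\[
C_n^{-1}\|T^\lambda f\|_p^p\le\rho^{-\sigma-(n-2)}\|\tilde T^{\lambda/\rho^2}\tilde f\|_p^p\le C_n\|T^\lambda f\|_p^p
\]
for all $f$ supported in $\Xi(z_0,\rho)$.
\end{lemma}

\begin{proof}
Let $\varphi(x;z)=\phi(x;z,1)$ and $\Upsilon(x)=(\partial_z\varphi(x;z_0),\varphi(x;z_0),x_n)$. By \eqref{eq:reduced}, $\Upsilon$ is a bounded linear map of determinant $1$ plus a term of $C^4$-norm at most $C_nc_0$. Hence it is a diffeomorphism of $\R^n$. Put $x(y)=\Upsilon^{-1}(y''/\rho,y_{n-1}/\rho^2,y_n)$. The derivatives of positive order of $x(y)$ are bounded uniformly in $(z_0,\rho)$, and those of order at most $3$ are bounded by $C_n$. Its Jacobian lies between $\rho^{-n}/2$ and $2\rho^{-n}$. By Taylor's formula,
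\[
\rho^2\varphi(x(y);z_0+z/\rho)=y''\cdot z+y_{n-1}+y_n|z|^2/2+\tilde\psi(y;z),
\]
where
\[
\tilde\psi(y;z)=\int_0^1(1-t)\langle\partial_z^2\psi(x(y);z_0+tz/\rho)z,z\rangle\,dt.
\]
The functions $\tilde\psi$ and $\tilde b(y)=b(x(y))$ define data with the stated properties, and
\[
T^\lambda f(\lambda x(y))=\rho^{2-n}\,\tilde T^{\lambda/\rho^2}\tilde f(\lambda y/\rho^2).
\]
Take $L^p$-norms and note that $n-(n-2)p=-\sigma-(n-2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Given $\varepsilon$, we choose $K=K(n,\varepsilon)$ below. We then take $c$ as in Proposition \ref{prop:step}, and $c_0$ so small that Lemma \ref{lem:rescale} produces $c$-reduced data. Fix data satisfying \eqref{eq:initial}, and let $\lambda$ be large. Let $\mathbf Q(\rho)$ be the best constant in
\[
\|T^\lambda f\|_p^p\le\mathbf Q(\rho)\rho^{-\sigma}\|f\|_p^p,\qquad\supp f\subseteq\Xi(z_0,\rho),\quad|z_0|\le1.
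\]
For such $f$, \eqref{eq:L2} and H\"older's inequality give
\[
\|T^\lambda f\|_p^p\lesssim\lambda\|f\|_2^2\|f\|_1^{p-2}\lesssim\lambda\rho^{-(n-2)(p-2)}\|f\|_p^p.
\]
In other words,
\begin{equation}\label{eq:base}
\mathbf Q(\rho)\lesssim\lambda/\rho^2.
\end{equation}

Suppose now that $\rho^2\le\lambda^{1-\varepsilon}$. Then $C_n\rho^2\le\lambda\le(\lambda/\rho^2)^{1/\varepsilon}$, so Proposition \ref{prop:step} applies to $\tilde T^{\lambda/\rho^2}\tilde f$. Let $f^\tau$ be the function whose rescaling is $a_\tau\tilde f$. It is supported in some $\Xi(z_1,K\rho)$ with $|z_1|\le1$, and $\sum_\tau\|f^\tau\|_p^p\le\|f\|_p^p$. Undoing the rescaling with Lemma \ref{lem:rescale}, we find
\[
\|T^\lambda f\|_p^p\le C\lambda^{p\varepsilon}\rho^{-\sigma}\|f\|_p^p+C_\varepsilon K^{\sigma+\varepsilon}\sum_\tau\|T^\lambda f^\tau\|_p^p.
\]
The constant $C_\varepsilon$ depends only on $n$ and $\varepsilon$. We choose $K$ with $K^\varepsilon\ge C_\varepsilon$ and obtain
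\[
\mathbf Q(\rho)\le C\lambda^{p\varepsilon}+K^{2\varepsilon}\mathbf Q(K\rho).
\]
Iterate this from $\rho=1$ up to the first $j$ with $K^{2j}>\lambda^{1-\varepsilon}$, and then use \eqref{eq:base}. This gives
\[
\mathbf Q(1)\lesssim K^{2j\varepsilon}\lambda^{p\varepsilon}\lesssim\lambda^{(p+1)\varepsilon}.
\]
Since $\Xi(0,1)=\Xi$ and $\varepsilon$ is arbitrary, Lemma \ref{lem:reduction} completes the proof. \qed

\end{document}
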